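# A Short Proof of the Optimal High-Dimensional Martingale CLT over Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract:** Su and Sun (2026) determined, up to a power of $\log n$, the largest error over rectangles in the Gaussian approximation of a high-dimensional martingale with random predictable quadratic variation. We give a short proof of their rate theorem. It covers the upper and lower bounds for bounded increments, conditional and marginal exponential tails, and moments of order $2<q\le3$. All the upper bounds come from one multiplicative comparison for softmax functions, in which log-concavity makes each martingale step absorb its own third-order error. The power of $\log n$ is $2s+4$ in place of $2+3\max\{2,s\}$, and the finite-moment bounds hold for every $n\ge2$.

**AMS 2020 subject classification:** 60F05; 60G42; 62E17

**Keywords and phrases:** martingale central limit theorem; rectangles; log-concavity; softmax; predictable quadratic variation.

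## 1. Introduction

A martingale may choose each conditional covariance after seeing its past. The Gaussian smoothing available in a replacement argument is therefore random and may be singular. This is the main obstacle to sharp approximation in high dimension. We show that it can be handled one step at a time, without following the covariance path.

Let $X_1,\dots,X_n$ be martingale differences in $\mathbb R^d$ for an arbitrary filtration $(\mathcal F_i)_{i=0}^n$, and let $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_i]$. Put
$$S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad Q=\frac1n\sum_{i=1}^n\mathbb E_{i-1}X_iX_i^\top,\qquad \Sigma=\mathbb EQ,\qquad G\sim\mathcal N(0,\Sigma).$$
Throughout, $\|\cdot\|$ is the largest absolute entry of a vector or matrix, and
$$L=\log(ed),\qquad \ell=\log(en).$$
Fix $s>0$, $M\ge1$ and $1\le p\le\infty$, and assume
$$\Sigma_{jj}=1,\qquad \max_j\sum_k|\Sigma_{jk}|^s\le M,\qquad \big\|\,\|Q-\Sigma\|\,\big\|_{L^p}\le\delta. \tag{1.1}$$
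The error $\rho_{\mathcal R}(S_n,G)$ is the supremum of $|\mathbb P(S_n\in A)-\mathbb P(G\in A)|$ over axis-parallel rectangles $A$.

Table 1 lists the increment classes and the rate $\Psi$ of each. The parameters $B\ge2$, $K\ge4$, $\alpha\in\{1,2\}$ and $2<q\le3$ are fixed, and each condition is imposed for all $i,j$.

**Table 1.** Increment classes and their rates.

| Class | Assumption | $\Psi$ |
|---|---|---|
| (i) bounded | $\lVert X_i\rVert\le B$ a.s. | $n^{-1/2}L^{3/2}$ |
| (i′) conditional tails | $\mathbb E_{i-1}\exp\{(\lvert X_{ij}\rvert/K)^\alpha\}\le2$ a.s. | $n^{-1/2}L^{3/2}$ |
| (ii) marginal tails | $\mathbb E\exp\{(\lvert X_{ij}\rvert/K)^\alpha\}\le2$ | $n^{-1/2}L^{3/2+1/\alpha}$ |
| (iii) finite moments | $\mathbb E\lVert X_i\rVert^q\le B^q$ | $(n^{1-q/2}L^{q/2})^{1/(q+1)}$ |

**Relation to earlier work.** These classes and rates are due to Su and Sun (2026, Theorem 2.1). Their light-tail upper bound uses transport couplings, exponential tilting, integration over faces of codimension up to three, densities at predictable times, and sums over forests. Finite moments receive a separate proof. None of these steps is needed here.

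We keep three of their ideas, and prove what we use:

- the finite covariance correction of their Lemma 5.2;
- the colouring argument of their Proposition 4.1 and Lemma A.1;
- the designs of their lower-bound examples, which build on Bolthausen (1982), Joos (1993) and Mourrat (2013).

Scalar martingale rates go back to Bolthausen (1982) and Haeusler (1988), and smoothing by the unspent variance is used by Röllin (2018). Wu et al. (2026) give rectangle bounds for deterministic $Q$.

For independent sums, softmax smoothing appears in Chernozhukov, Chetverikov and Kato (2013), Gao and Zhang (2026), and Chernozhukov, Chetverikov, Kato and Koike (2026). The form $\mathcal E_v$ below, applied to log-concave facet measures and summed, is the facet sensitivity of Lopes and Masini (2026). They use it to bound the remainder in an interpolation for i.i.d. sums.

Lemma 3.1 is a self-concordance estimate in the spirit of Bach (2010). The supermartingale follows Burkholder's (1984) method and the heat-flow proof of hypercontractivity; compare Bez, Nakamura and Tsuji (2023).

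**Proof ideas.** The usual argument tracks $u(x)$ along the martingale, where $u$ is a test function smoothed by the unspent covariance. The second-order terms cancel, and the third-order terms must be summed.

We prevent the cancellation. Multiply the unspent covariance by $1-t$ and raise $u$ to the power $1-2t$. For an increment $\xi$, the second-order terms then add up to a positive multiple of
$$-t\{2(\partial_\xi u)^2/u-\partial_\xi^2u\}.$$
The expression in braces is nonnegative when $u$ is log-concave. For a softmax function, the third-order terms are at most $C\|\xi\|$ times this same expression, whatever the smoothing covariance. Taking $|t|$ a little larger than $\|\xi\|$ gives a supermartingale or a submartingale, according to the sign of $t$.

This compares expectations of softmax functions with a relative error. A dyadic identity then expresses a rectangle through softmax functions, each concentrated near one face. Their Gaussian expectations are small, and that gives the sharp rate.

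Section 2 states the theorem. Section 3 proves the comparison, and Section 4 contains the Gaussian estimates. Sections 5 and 6 give the upper and lower estimates, which Section 7 combines.

## 2. Main result

For a class in Table 1, let $D=D_{n,d}(\delta)$ be the supremum of $\rho_{\mathcal R}(S_n,G)$ over its arrays satisfying (1.1). Put $\gamma=1/(2+1/p)$, with $1/\infty=0$.

**Theorem 2.1 (Optimal rates up to powers of $\log n$).** *For each class there are $c,C>0$, depending only on the fixed parameters, such that for all $n\ge2$, $d\ge1$ and $\delta\ge0$,*
$$c\,\big[1\wedge\{\Psi+(\delta L)^\gamma\}\big]\ \le\ D_{n,d}(\delta)\ \le\ 1\wedge C\ell^{2s+4}\{\Psi+(\delta L)^\gamma\}.$$

Since $2s+4\le2+3\max\{2,s\}$, this contains all three parts of Su and Sun's Theorem 2.1. We do not reprove their separate results on the exact convergence range, on the case $Q=I_d$, or on smaller logarithmic powers.

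Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Inequalities between vectors are coordinatewise. We use four classical results. In (T2) and (T3), $Z,Z'$ are centered Gaussian vectors in $\mathbb R^d$ with unit variances.

**(T1)** (Prékopa, 1973.) Integrating out some variables of a log-concave function gives a log-concave function.

**(T2)** (Nazarov, 2003; Chernozhukov, Chetverikov and Kato, 2017.) For $b\in\mathbb R^d$ and $\varepsilon>0$,
$$\mathbb P(Z\le b+\varepsilon\mathbf 1)-\mathbb P(Z\le b)\le C\varepsilon\sqrt L.$$

**(T3)** (A weak form of Li and Shao, 2002, Theorem 2.1.) If $Z,Z'$ have correlations $r_{jk},r'_{jk}$, then
$$\mathbb P(Z\le b)-\mathbb P(Z'\le b)\le\sum_{j<k:\ r_{jk}>r'_{jk}}\exp\Big\{-\frac{b_j^2+b_k^2}{2(1+\max\{|r_{jk}|,|r'_{jk}|\})}\Big\}.$$

**(T4)** (Cramér's expansion for bounded summands; Feller, 1943.) Let $Y_1,\dots,Y_k$ be i.i.d. and centered, with variance one and $|Y_1|\le b$. For $1\le x\le c\sqrt k/b$,
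$$\log\frac{\mathbb P(k^{-1/2}\sum_iY_i>x)}{\bar\Phi(x)}=\frac{x^3\,\mathbb EY_1^3}{6\sqrt k}+O\Big(\frac{b^2x^4}{k}+\frac{bx}{\sqrt k}\Big),$$
with absolute constants.

An *orthant* is a set $\{x:x_j\le b_j\text{ for }j\in J\}$ with $J\subset\{1,\dots,d\}$ and finite $b_j$. Let $\rho$ denote the distance over orthants. Replacing $X_i$ by $(X_i,-X_i)$ doubles $d$ and $M$ and preserves the other assumptions. Open endpoints follow by monotone limits. It is therefore enough to prove the upper bound for $\rho$.

## 3. Gaussian comparison for softmax functions

All constants in this section are absolute. For $U\succeq0$ and symmetric $R$, put
$$P_Uf(x)=\mathbb Ef(x+U^{1/2}Z),\qquad \Delta_R=\tfrac12\sum_{k,l}R_{kl}\partial_k\partial_l,$$
with $Z$ standard normal. Write $\partial_v$ for the derivative in direction $v$. Write $|\nabla^rf|_1$ for the sum of the absolute values of all ordered partial derivatives of order $r$.

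Along a segment of positive semidefinite matrices, Gaussian integration by parts gives $\frac d{d\vartheta}P_{U_\vartheta}f=\Delta_{\dot U}P_{U_\vartheta}f$. All functions below and their derivatives grow at most exponentially, so we may differentiate under Gaussian expectations.

### 3.1 Derivatives of the smoothed softmax

On $\mathbb R^m$, let
$$g(x)=\Big(\sum_{k=1}^me^{x_k}\Big)^{-1},\qquad \pi_k(x)=e^{x_k}g(x).$$
For smooth $f>0$, define
$$\mathcal E_v(f)=\frac{2(\partial_vf)^2}{f}-\partial_v^2f=f\{(\partial_v\log f)^2-\partial_v^2\log f\}.$$
If $f$ is log-concave, the second expression shows that
$$(\partial_vf)^2\le f\,\mathcal E_v(f),\qquad |\partial_v^2f|\le\mathcal E_v(f). \tag{3.1}$$

**Lemma 3.1.** *Let $U\succeq0$, $u=P_Ug$ and $e_v=\{\mathcal E_v(u)/u\}^{1/2}$. For $r\ge0$ and $j\in\{0,1,2\}$,*
$$|\nabla^r\partial_v^ju|_1\le4^r\,r!\,e_v^{\,j}\,u.$$

*Proof.* For a word $w=(k_1,\dots,k_h)$ of length $h\ge0$, put $u_w=P_U(g\pi_{k_1}\cdots\pi_{k_h})$. This function is log-concave by (T1). If $n_k(w)$ counts the letters of $w$ equal to $k$, then
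$$\sum_ku_{wk}=u_w,\qquad \partial_ku_w=n_k(w)u_w-(h+1)u_{wk}. \tag{3.2}$$

We first show that
$$\sum_k\mathcal E_v(u_{wk})\le3\,\mathcal E_v(u_w). \tag{3.3}$$
Put $\bar\pi_k=u_{wk}/u_w$ and $\bar\pi_{kl}=u_{wkl}/u_w$. These are the first and second moments of $\pi$ under a probability measure, so $(\bar\pi_{kl})\succeq\bar\pi\bar\pi^\top$. By (3.2), the Jacobian $J=(\partial_l\bar\pi_k)$ has the two expressions
$$J=-\frac{\nabla^2\log u_w}{h+1}=\operatorname{diag}(\bar\pi)-(h+2)(\bar\pi_{kl})+(h+1)\bar\pi\bar\pi^\top.$$
The first gives $J\succeq0$, and the second gives $J\preceq\operatorname{diag}(\bar\pi)$. Hence $J\operatorname{diag}(\bar\pi)^{-1}J\preceq J$, and
$$\sum_k\frac{(\partial_v\bar\pi_k)^2}{\bar\pi_k}\le v^\top Jv\le\frac{\mathcal E_v(u_w)}{u_w}.$$
Since $u_{wk}=u_w\bar\pi_k$ and $\sum_k\bar\pi_k=1$, the left side of (3.3) equals
$$\mathcal E_v(u_w)+2u_w\sum_k\frac{(\partial_v\bar\pi_k)^2}{\bar\pi_k}.$$
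This proves (3.3).

Now put $\mu_w=u_w^{1-j/2}\mathcal E_v(u_w)^{j/2}$. By (3.1), $|\partial_v^ju_w|\le\mu_w$. By (3.2), (3.3) and Cauchy–Schwarz, $\sum_k\mu_{wk}\le3\mu_w$. The derivative formula in (3.2) gives
$$|\nabla^{r+1}\partial_v^ju_w|_1\le h\,|\nabla^r\partial_v^ju_w|_1+(h+1)\sum_k|\nabla^r\partial_v^ju_{wk}|_1.$$
Induction on $r$ yields $|\nabla^r\partial_v^ju_w|_1\le4^r\frac{(h+r)!}{h!}\mu_w$ for every $w$. Take the empty word. ∎

### 3.2 A finite covariance correction

When $Q$ is random, the unspent covariance is a positive semidefinite matrix $U$ plus a small symmetric matrix $R$. Following Su and Sun, we treat $R$ by a truncated exponential series. Fix an integer $N\ge1$ and $\eta>0$ with $\omega:=256N\eta\le1/4$. Put
$$H_{U,R}=\sum_{i=0}^N\frac{\Delta_R^iu}{i!},\qquad u=P_Ug.$$

Suppose $\|R\|\le4\eta$ and $i\le N$. Since $(r+2i)!\le2^{r+2i}r!\,(2i)!$ and $(2i)!/i!\le(2N)^i$, Lemma 3.1 gives
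$$\frac1{i!}\,|\nabla^r\partial_v^j\Delta_R^iu|_1\le8^r\,r!\,\omega^i\,e_v^{\,j}\,u. \tag{3.4}$$
Thus $H=H_{U,R}$ satisfies
$$|\nabla^r\partial_v^jH|_1\le2\cdot8^r\,r!\,e_v^{\,j}\,u,\qquad |\partial_v^j(H-u)|\le2\omega\,e_v^{\,j}\,u. \tag{3.5}$$
In particular, $u/2\le H\le3u/2$.

**Lemma 3.2.** *If $U,U'\succeq0$, $\|R\|,\|R'\|\le4\eta$ and $U+R=U'+R'$, then*
$$|\log H_{U,R}-\log H_{U',R'}|\le4\omega^{N+1}.$$

*Proof.* Join the two pairs by a segment $(U_\vartheta,R_\vartheta)$. The derivative of the sum defining $H$ telescopes to $\Delta_{U'-U}\Delta_{R_\vartheta}^NP_{U_\vartheta}g/N!$. Since $\|U'-U\|\le8\eta$, (3.4) bounds its absolute value by $512\eta\omega^NP_{U_\vartheta}g\le4\omega^{N+1}H_{U_\vartheta,R_\vartheta}$. ∎

### 3.3 One martingale step

**Lemma 3.3.** *There are $c_0>0$ and $C_0\ge1$ with the following property. Let $\omega\le c_0$, $U\succeq0$ and $\|R\|\le2\eta$. Let $\xi$ be centered, with covariance $V$ and $\|\xi\|^2\le\eta$. Suppose $0<C_0a\le|t|\le c_0$, and put*
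$$\lambda=1-t,\qquad \beta=1-2t,\qquad \tau=\max_k\mathbb E(|\xi_k|-a)_+^3.$$
*Then, for every $x$,*
$$\operatorname{sgn}(t)\,\log\frac{\mathbb E\,H_{U,R}(x+\xi)^\beta}{H_{U,R+\lambda V}(x)^\beta}\le C(\tau+\omega^{N+1}).$$

*Proof.* Write $H=H_{U,R}$, and evaluate functions at $x$ unless another point is shown. Put
$$\bar e=\mathbb Ee_\xi^2,\qquad y=\frac{H(x+\xi)}{H}-1,\qquad z=\frac{H_{U,R+\lambda V}}{H}-1.$$
Note that $\Delta_V=\frac12\mathbb E\,\partial_\xi^2$.

*The increment.* We have $8\|\xi\|\le8\sqrt\eta\le\sqrt\omega/2$. By (3.5), Taylor's series converges and $y=\sum_{r\ge1}\partial_\xi^rH/(r!H)$. The same bounds, with $j=0$ and $j=1$, give
$$|y|\le C\min\{\sqrt\omega,e_\xi\},\qquad y=\partial_\xi u/u+O(\sqrt\omega\,e_\xi). \tag{3.6}$$

Split $\xi=\xi'+\xi''$, where $\xi''_k=\xi_k\mathbf 1\{|\xi_k|>2a\}$. For $r\ge3$, (3.5) with $j=2$ gives
$$|\partial_\xi^{r-1}\partial_{\xi'}H|\le Ca\,(8\sqrt\eta)^{r-3}r!\,e_\xi^2\,u.$$
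For any three indices,
$$|\xi_k\xi_l\xi''_h|\le8\max_{i\in\{k,l,h\}}(|\xi_i|-a)_+^3,$$
and the right side has expectation at most $24\tau$. Hence (3.5) with $j=0$ gives
$$\mathbb E|\partial_\xi^{r-1}\partial_{\xi''}H|\le C\tau\,(8\sqrt\eta)^{r-3}r!\,u.$$
Summing over $r$ and using $\mathbb E\xi=0$, we obtain
$$\mathbb Ey=\Delta_VH/H+O(a\bar e+\tau). \tag{3.7}$$

*The covariance.* For $0\le\vartheta\le\lambda$, put $\varphi(\vartheta)=H_{U,R+\vartheta V}(x)$. Here $\|R+\vartheta V\|\le4\eta$. Each derivative in $\vartheta$ applies $\Delta_V$ and shortens the sum by one term. Using (3.4) with $j=2$ or $j=0$, we get
$$|\varphi'|\le C\min\{\bar e,\|V\|\}u,\qquad |\varphi''|\le C\|V\|\min\{\bar e,\|V\|\}u,$$
and $\varphi'(0)=\Delta_VH+O(\omega^{N+1}u)$.

Minkowski's inequality gives $\|V\|^{1/2}\le a+\tau^{1/3}$, so either $\|V\|\le4a^2$ or $\|V\|^2\le16\tau^{4/3}$. Since $a,\tau\le1$, in both cases $|\varphi''|\le C(a\bar e+\tau)u$. Thus
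$$|z|\le C\min\{\bar e,\omega\},\qquad z=\lambda\Delta_VH/H+O(a\bar e+\tau+\omega^{N+1}). \tag{3.8}$$

*The power.* Since $\beta(\beta-1)/2=-\beta t$,
$$\mathbb E(1+y)^\beta-(1+z)^\beta=\beta\{\mathbb Ey-z-t\,\mathbb Ey^2\}+O\big(|t|\{\mathbb E|y|^3+z^2\}\big).$$
By (3.5), $\Delta_VH/H=\mathbb E\,\partial_\xi^2u/(2u)+O(\omega\bar e)$. Inserting (3.6)–(3.8) shows that the difference equals
$$\beta t\,\mathbb E\Big\{\frac{\partial_\xi^2u}{2u}-\frac{(\partial_\xi u)^2}{u^2}\Big\}+O\big((|t|\sqrt\omega+a)\bar e+\tau+\omega^{N+1}\big).$$
The first term is exactly $-\beta t\bar e/2$. For $c_0$ small and $C_0$ large, it dominates the errors proportional to $\bar e$. Both $\mathbb E(1+y)^\beta$ and $(1+z)^\beta$ lie in $[1/2,2]$, so taking logarithms finishes the proof. ∎

### 3.4 A relative comparison

Let $\xi_1,\dots,\xi_n$ be martingale differences in $\mathbb R^d$. Put $V_i=\mathbb E_{i-1}\xi_i\xi_i^\top$ and $Q_i=\sum_{k\le i}V_k$. Suppose there are $\mathcal F_{i-1}$-measurable matrices $U_i\succeq0$ such that, almost surely and for all $i$,
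$$\|\xi_i\|\le\kappa,\qquad \|Q_i+U_i-\Sigma\|\le\kappa^2,\qquad \sum_{k=1}^n\max_j\mathbb E_{k-1}(|\xi_{kj}|-a)_+^3\le\kappa^3. \tag{3.9}$$
Here $\kappa,a>0$, and $\Sigma$ is any deterministic covariance matrix. With $Z$ standard normal and independent of $\mathcal F_n$, put
$$Y=\sum_i\xi_i+U_n^{1/2}Z.$$

Call $f$ a *softmax function of width $\sigma$* if $f\le1$ and $f(x)=g(x_0+\Lambda x)$, where every row of $\Lambda$ has $\ell^1$-norm at most $1/\sigma$.

**Proposition 3.1.** *Assume (3.9), and let $f$ be a softmax function of width $\sigma$. If $\varepsilon=\kappa\sqrt\ell/\sigma$ and $\theta=C_0a/\sigma$ are sufficiently small, then*
$$e^{-C\varepsilon^2}\{\mathbb Ef(\sqrt{1+\theta}\,G)\}^{1+2\theta}\le\mathbb Ef(Y)\le e^{C\varepsilon^2}\{\mathbb Ef(\sqrt{1-\theta}\,G)\}^{1-2\theta}.$$

*Proof.* Apply $\Lambda$ to all vectors and $\Lambda(\cdot)\Lambda^\top$ to all matrices, keeping the same names. Then (3.9) holds with $\kappa/\sigma$ and $a/\sigma$; the last condition uses the convexity of $x\mapsto(|x|-a)_+^3$. Let $\tau_k$ be the $k$th summand in that condition.

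Take $\eta=\kappa^2/\sigma^2$ and $N=\lceil\ell\rceil$. Then $\omega\le512\varepsilon^2$ and $n\omega^{N+1}\le\omega$, so almost surely
$$\sum_i(\tau_i+\omega^{N+1})\le C\varepsilon^2. \tag{3.10}$$

Let $t=\pm\theta$, with $\lambda,\beta$ as in Lemma 3.3. Put $U_0=\Sigma$, $R_i=\Sigma-Q_i-U_i$ and $x_i=x_0+\xi_1+\dots+\xi_i$. Define
$$\mathcal B_i=H_{\lambda U_i,\lambda R_i}(x_i)^\beta.$$
Conditionally on $\mathcal F_{i-1}$, Lemma 3.3 compares $\mathbb E_{i-1}\mathcal B_i$ with $H_{\lambda U_i,\lambda(R_i+V_i)}(x_{i-1})^\beta$. Since $U_i+R_i+V_i=U_{i-1}+R_{i-1}$, Lemma 3.2 compares the latter with $\mathcal B_{i-1}$. Hence
$$\operatorname{sgn}(t)\log\frac{\mathbb E_{i-1}\mathcal B_i}{\mathcal B_{i-1}}\le C(\tau_i+\omega^{N+1}).$$
The right side is predictable. Therefore
$$\mathcal B_i\exp\Big\{-\operatorname{sgn}(t)\,C\sum_{k\le i}(\tau_k+\omega^{N+1})\Big\}$$
is a supermartingale for $t>0$ and a submartingale for $t<0$. By (3.10),
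$$\operatorname{sgn}(t)\log(\mathbb E\mathcal B_n/\mathcal B_0)\le C\varepsilon^2.$$
Here $\mathcal B_0=\{P_{\lambda\Sigma}g(x_0)\}^\beta$, and (3.5) gives $\mathcal B_n=e^{O(\omega)}\{P_{\lambda U_n}g(x_n)\}^\beta$.

It remains to add the last Gaussian vector. Write $U_n=U=\sum_kv_kv_k^\top$ and $u_\vartheta=P_{(1-\vartheta)\lambda U}g$. Differentiation gives
$$\frac d{d\vartheta}P_{\vartheta U}(u_\vartheta^\beta)=-\frac{\beta t}2\,P_{\vartheta U}\Big[u_\vartheta^{\beta-1}\sum_k\mathcal E_{v_k}(u_\vartheta)\Big].$$
Thus $P_U(g^\beta)\le(P_{\lambda U}g)^\beta$ for $t>0$, and the reverse holds for $t<0$. Finally, use $f^{1+2\theta}\le f\le f^{1-2\theta}$. ∎

## 4. Gaussian estimates

In Sections 4 and 5, $\Sigma$ satisfies the first two conditions of (1.1), and $L\le n$. Put $T=4\sqrt{L\ell}$, so that $d\,\bar\Phi(T)\le n^{-4}$.

### 4.1 Reduction to orthants with small boundary sums

Let $K_0=K_0(s,M)$ be large. Call an orthant *tame* if all its thresholds satisfy $|b_j|\le T$ and $\sum_j\bar\Phi(b_j)\le K_0\ell^{2s+1}$. A tame orthant satisfies
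$$W:=\sum_je^{-b_j^2/2}\le C\ell^{2s+1}\sqrt L. \tag{4.1}$$
Indeed, the thresholds above $2\sqrt L$ contribute at most one. Each of the others has $e^{-b_j^2/2}\le C\sqrt L\,\bar\Phi(b_j)$.

**Lemma 4.1.** *For every orthant $A$ there are sets $A'\subset A\subset A''$, each tame or empty, with $\mathbb P(G\in A''\setminus A')\le C/n$.*

*Proof.* If some $b_j<-T$, take $A'=\emptyset$ and $A''=\{x_j\le-T\}$. Otherwise let $J_0=\{j:b_j\le T\}$, and define the mass of a set $I$ as $\sum_{j\in I}\bar\Phi(b_j)$.

Suppose $J_0$ has mass at most $K_0\ell^{2s+1}-1$. Obtain $A'$ by lowering the other thresholds to $T$, and $A''$ by deleting them.

In the remaining case, take $A'=\emptyset$. We find $I\subset J_0$ whose constraints define a tame orthant $A''$ of probability at most $C/n$. Put $t_0^2=7(2s+2)\ell$. Split $J_0$ into a low group, where $b_j\le t_0$, and a high group. Keep the one with larger mass. Let $t=t_0$ for the low group and $t=T$ for the high group, and put $r=1/(t^2\ell)$.

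In the low group, join $j$ and $k$ when $\Sigma_{jk}>r$. In the high group, join them when $\Sigma_{jk}>1/2$. By (1.1), the degrees are at most $C\ell^{2s}$. Fix an absolute constant $K_1$, specified below. For large $K_0$, a greedy colouring has a colour class of mass at least $K_1\ell$. Trim it to a set $I$ with mass in $[K_1\ell,K_1\ell+1]$.

For $j\in I$, let $G'_j=\sqrt r\,Z_0+\sqrt{1-r}\,Z_j$, with independent standard normal variables. Compare $G$ with $G'$ on $I$ by (T3). The error is zero in the low group. In the high group each index has at most $Mr^{-s}$ correlations above $r$, and all are at most $1/2$. Since $e^{-2b^2/3}\le Ce^{-b^2/7}\bar\Phi(b)$ for $b>0$, the error is at most
$$Mr^{-s}\sum_{j\in I}e^{-2b_j^2/3}\le Cn^{2s}e^{-t_0^2/7}\ell\le C/n.$$

Outside an event of probability $e^{-2\ell}$, we have $\sqrt r\,Z_0\ge-2/t$. Since $b_j\le t$, it follows there that
$$\mathbb P(G'_j>b_j\mid Z_0)\ge\bar\Phi\big((b_j)_++C/t\big)\ge c\,\bar\Phi(b_j),$$
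with an absolute $c$. Take $K_1=1/c$. Conditional independence gives $\mathbb P(G'_j\le b_j\text{ for all }j\in I)\le e^{-2\ell}+e^{-\ell}$. ∎

### 4.2 Face functions and dilation

For an orthant with thresholds in $[-T,T]$ and for $\sigma>0$, put
$$F_\sigma(x)=\Big(1+\sum_je^{(x_j-b_j)/\sigma}\Big)^{-1},\qquad z_j=e^{(x_j-b_j)/(2\sigma)}.$$
Define the *face functions* $f_{j,\nu}=z_j^\nu F_\sigma F_{2\sigma}$ for $\nu=1,2$. Since $1/F_{2\sigma}-1/F_\sigma=\sum_j(z_j-z_j^2)$,
$$F_\sigma-F_{2\sigma}=\sum_j(f_{j,1}-f_{j,2}). \tag{4.2}$$
With $z_0=1$, we have $1/f_{j,\nu}=\sum_{k,l}z_k^2z_lz_j^{-\nu}$, where $k,l$ range over $J\cup\{0\}$. One term of this sum equals one. Hence every face function is a softmax function of width $\sigma/3$, and so is $F_\sigma$.

**Lemma 4.2.** *Let $\sigma\le1/(4T)$ and $n^{-4}\le\theta T^2\le1$. Let $(f,w)$ be $(F_\sigma,1)$ or $(f_{j,\nu},\,\sigma e^{-b_j^2/2})$. Then*
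$$\mathbb Ef(G)\le Cw,\qquad |\mathbb Ef(\sqrt{1\pm\theta}\,G)-\mathbb Ef(G)|\le C\theta T^2w.$$

*Proof.* Let $t=\sqrt{1\pm\theta}$. Every centered Gaussian vector $Z$ in $\mathbb R^d$ and every orthant $A$ satisfy
$$|\mathbb P(tZ\in A)-\mathbb P(Z\in A)|\le C\theta T^2. \tag{4.3}$$
To see this, remove the coordinates of zero variance and standardize the others. The two events have thresholds $c_k/t$ and $c_k$. Clipping these to $[-T,T]$ changes each probability by at most $n^{-4}$. The clipped thresholds differ by at most $C\theta T$, so (T2) applies.

For independent standard exponential variables $\zeta_k$ and numbers $a_k>0$,
$$\Big(1+\sum_ka_k\Big)^{-1}=\mathbb P(a_k\zeta_0\le\zeta_k\text{ for all }k).$$
Thus $F_\sigma$ is an average of orthant indicators, and (4.3) proves the lemma for it.

For a face function, fix $x_j=y$ and factor out
$$\chi(y)=\frac{z_j^\nu}{(1+z_j)(1+z_j^2)}\le e^{-|y-b_j|/(2\sigma)}.$$
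What remains is a product of two averages of orthant indicators in the other coordinates, and hence is itself such an average. Write $G=G_j\Sigma_{\cdot j}+G^\perp$, with $G^\perp$ independent of $G_j$. Then
$$\mathbb Ef(tG)=\int\chi(y)\psi_t(y)\phi_t(y)\,dy,$$
where $\phi_t$ is the $\mathcal N(0,t^2)$ density and $0\le\psi_t\le1$. Applying (4.3) to $G^\perp$ gives $|\psi_t-\psi_1|\le C\theta T^2$.

For $|t^2-1|\le\theta$, we have $|\partial_t\phi_t(y)|\le C(1+y^2)\phi_t(y)$ and
$$\phi_t(y)\le Ce^{-b_jy+t^2b_j^2/2}\le Ce^{-b_j^2/2}e^{T|y-b_j|}.$$
Since $T\le1/(4\sigma)$, integration against $\chi$ proves both bounds. ∎

## 5. Quantitative bounds with random quadratic variation

### 5.1 A bound under pathwise assumptions

**Proposition 5.1.** *If (3.9) holds with $\kappa\ge1/n$ and $a=\kappa/(L\sqrt\ell)$, then*
$$\rho(Y,G)\le C\ell^{2s+5/2}\kappa\sqrt L.$$

*Proof.* By Lemma 4.1, it suffices to consider a tame orthant $A$. Put $h=\kappa\sqrt\ell$ and $\sigma_0=K_2h$, with $K_2$ a large absolute constant. We may assume $\sigma_0\le1/(4T)$, since otherwise the bound is trivial.

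Let $\sigma_0\le\sigma\le1/(4T)$, and take $(f,w)$ as in Lemma 4.2. Proposition 3.1 applies at width $\sigma/3$, with
$$\varepsilon=3h/\sigma,\qquad \theta T^2=16C_0\varepsilon\in[n^{-4},1].$$
By Lemma 4.2, both Gaussian expectations in that proposition equal $\mathbb Ef(G)+O(\varepsilon w)$ and are at most $Cw$.

Since $e^{-T^2}\le w\le1$, we have $w^{\pm2\theta}=1+O(\varepsilon)$. Also $x^{1\pm2\theta}=x+O(\theta)$ uniformly for bounded $x\ge0$. The powers $1\pm2\theta$ therefore change those expectations by $O(\varepsilon w)$. We conclude that
$$|\mathbb Ef(Y)-\mathbb Ef(G)|\le C\varepsilon w=\begin{cases}Che^{-b_j^2/2},&f=f_{j,\nu},\\ Ch/\sigma,&f=F_\sigma.\end{cases} \tag{5.1}$$
For face functions, this bound does not depend on $\sigma$.

Double $\sigma_0$ until it reaches $\sigma_*\in(1/(8T),1/(4T)]$. This takes at most $C\ell$ steps. Apply (5.1) to $F_{\sigma_*}$, and to every term of (4.2) at every step. This gives
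$$|\mathbb EF_{\sigma_0}(Y)-\mathbb EF_{\sigma_0}(G)|\le Ch(T+\ell W).$$

At scale $\sigma_0$,
$$|\mathbf 1_A-F_{\sigma_0}|\le\sum_j\min\{z_j^2,z_j^{-2}\}\le2\sum_j\frac{z_j}{1+z_j^2}.$$
The function $z_j/(1+z_j^2)$ is the sum of the two face functions of the half-space $\{x_j\le b_j\}$. By Lemma 4.2 and (5.1), its expectations at $G$ and at $Y$ are at most $Che^{-b_j^2/2}$. Hence
$$|\mathbb P(Y\in A)-\mathbb P(G\in A)|\le Ch(T+\ell W).$$
Now use (4.1). ∎

### 5.2 Truncation and stopping

**Proposition 5.2.** *Let $\xi_i=X_i/\sqrt n$, $\kappa\ge1/n$ and $a=\kappa/(L\sqrt\ell)$. Put*
$$r_i=\mathbb E_{i-1}\big[\|\xi_i\|^2;\ \|\xi_i\|>\kappa\big],\qquad t_i=\max_j\mathbb E_{i-1}\big[|\xi_{ij}|^3;\ |\xi_{ij}|>a,\ \|\xi_i\|\le\kappa\big],$$
*and $\Gamma=\sum_i(r_i/\kappa^2+t_i/\kappa^3)$. Then*
$$\rho(S_n,G)\le C\big\{\ell^{2s+5/2}\kappa\sqrt L+\mathbb P(\|Q-\Sigma\|>\kappa^2)+\mathbb E\Gamma\big\}.$$

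*Proof.* Put
$$\mu_i=\mathbb E_{i-1}[\xi_i;\|\xi_i\|>\kappa],\qquad \xi'_i=\xi_i\mathbf 1\{\|\xi_i\|\le\kappa\}+\mu_i.$$
Then $\|\mu_i\|\le\min\{\kappa,r_i/\kappa,\sqrt{r_i}\}$. The $\xi'_i$ are martingale differences bounded by $2\kappa$. Their conditional covariances differ from the original ones by at most $2r_i$ in each entry. Moreover,
$$\tau'_i:=\max_j\mathbb E_{i-1}(|\xi'_{ij}|-a)_+^3\le4t_i+4\kappa r_i.$$
Let $Q'_i$ be the partial sums of their conditional covariances. On the event
$$\Omega=\{\|Q-\Sigma\|\le\kappa^2,\ \Gamma\le1\},$$
we have $\|Q'_n-\Sigma\|\le3\kappa^2$ and $\sum_i\tau'_i\le4\kappa^3$.

Put $p_i=\mathbb P(\Omega\mid\mathcal F_{i-1})$ and $U_0=\Sigma$. As long as $p_1,\dots,p_i>0$, keep $\xi'_i$ and set
$$U_i=\mathbb E_{i-1}[(Q'_n-Q'_i)\mathbf 1_\Omega]/p_i\succeq0.$$
After that, replace the increments by zero and set $U_i=U_{i-1}$.

At a kept step,
$$Q'_i+U_i-\Sigma=\mathbb E_{i-1}[(Q'_n-\Sigma)\mathbf 1_\Omega]/p_i,$$
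which has norm at most $3\kappa^2$. The sum $\sum_{k\le i}\tau'_k$ is $\mathcal F_{i-1}$-measurable and is at most $4\kappa^3$ on $\Omega$. It therefore has the same bound almost surely on $\{p_i>0\}$. Thus the stopped array satisfies (3.9) with $2\kappa$ and $2a$, and Proposition 5.1 applies to its vector $Y$.

Almost surely on $\Omega$, every increment is kept and $U_n=0$. If in addition all $\|\xi_i\|\le\kappa$, then $\|Y-S_n\|\le\sum_ir_i/\kappa\le\kappa$. By Markov's inequality, these conditions fail with probability at most $\mathbb P(\|Q-\Sigma\|>\kappa^2)+2\mathbb E\Gamma$. Shift the thresholds of the orthant by $\pm\kappa$ and apply (T2). ∎

## 6. Matching lower bounds

All examples have $\Sigma=I_d$. Increments bounded by $2$ satisfy every assumption in Table 1. Put $m=\lfloor n/2\rfloor$ and $k=n-m$, so that $n/m\le3$ and $n/k\le2$.

### 6.1 Bounded increments and light tails

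**Proposition 6.1.** *In classes (i), (i′) and (ii), $D\ge c(1\wedge\Psi)$.*

*Proof.* Write $\Psi=L^{\nu/2}/\sqrt n$, where $\nu=3$ or $\nu=3+2/\alpha$. Put
$$u=\min\{\sqrt{\log d},\,n^{1/(2\nu)}\},\qquad \epsilon=u^\nu/\sqrt n\le1.$$
Let $u_0$ be a large constant. If $u<u_0$, then $1\wedge\Psi\le C/\sqrt n$. Independent signs suffice in that case, because their sum has an atom of mass at least $c/\sqrt n$.

Assume $u\ge u_0$, so that $1\wedge\Psi\le C\epsilon$. We construct a scalar array in the class, with $Q=1$ and sum $S$, such that
$$\mathbb P(S>u)\ge(1+c\epsilon)\bar\Phi(u). \tag{6.1}$$
Given this, take $d'=\lfloor1/\bar\Phi(u)\rfloor\le e^{u^2}\le d$ independent copies, and fill the other coordinates with independent signs. The probability that the first $d'$ coordinates are at most $u$ falls short of its Gaussian value by at least
$$\Phi(u)^{d'}\big[1-\{1-c\epsilon\bar\Phi(u)\}^{d'}\big]\ge c'\epsilon.$$

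Let $b=2$ in classes (i) and (i′), and $b=(u/8)^{2/\alpha}$ in class (ii). Then $b\ge2$ and $bu^3/\sqrt n\asymp\epsilon$. Let $\mathcal L_b$ be the centered law on $\{b,-1/b\}$. It has variance one and third moment $b-1/b\ge b/2$.

Let $Z$ be the standardized sum of $k$ or $n$ independent variables with law $\mathcal L_b$. For $u/4\le x\le2u$, the remainder in (T4) is $O(u^{-2})$ times the main term. Hence
$$\mathbb P(Z>x)\ge(1+c\epsilon)\bar\Phi(x),\qquad u/4\le x\le2u. \tag{6.2}$$
For $b=2$, this is already (6.1).

In class (ii), let the first $m$ increments $X_i$ be independent $\mathcal N(0,n/(2m))$ variables. Their contribution to $S$ is $P\sim\mathcal N(0,1/2)$. Put $\Omega=\{u/4\le P\le3u/4\}$. The last $k$ increments are $\sqrt{n/(2k)}$ times conditionally independent variables, with law $\mathcal L_b$ on $\Omega$ and $\mathcal N(0,1)$ elsewhere. Then $Q=1$.

A centered normal variable $\zeta$ of variance at most $3/2$ has $\mathbb Ee^{(|\zeta|/4)^\alpha}<3/2$. The event $\Omega$ adds at most $\mathbb P(\Omega)e^{b^\alpha}\le e^{-u^2/16+u^2/64}<1/2$. So the array belongs to class (ii).

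Let $G=P+\zeta'/\sqrt2$, with $\zeta'$ an independent standard normal variable. Off $\Omega$, the conditional laws of $S$ and $G$ given $P$ agree. On $\Omega$, apply (6.2) at $x=\sqrt2(u-P)$. This gives
$$\mathbb P(S>u)-\bar\Phi(u)\ge c\epsilon\,\mathbb P(\Omega,\ G>u).$$
The event on the right contains $\{u<G\le u+1,\ |P-G/2|\le1\}$. Since $P-G/2\sim\mathcal N(0,1/4)$ is independent of $G$, its probability is at least $c\bar\Phi(u)$. This proves (6.1). ∎

### 6.2 Random quadratic variation and finite moments

**Proposition 6.2.** *In every class, $D\ge c\{1\wedge(\delta L)^\gamma\}$. In class (iii), $D\ge c(1\wedge\Psi)$.*

*Proof.* Let $\epsilon>0$ be small, put $h=\epsilon/\sqrt L$, and define $u$ by $\Phi(u)^d=1/2$. Mills' inequalities give $1+u\asymp\sqrt L$. They also show that the density $d\,\phi\,\Phi^{d-1}$ of $\max_jG_j$ is of order $\sqrt L$ within distance $2/\sqrt L$ of $u$.

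Let $R$ and $R'$ be independent standardized sums of $m$ and $k$ independent uniform vectors in $\{-1,1\}^d$. Put
$$P=\sqrt{1-h^2}\,R,\qquad \Omega=\{u-h<\max_jP_j\le u\},\qquad \pi=\mathbb P(\Omega).$$
The vector $R$ is the normalized sum of an array with $Q=I_d$ and increments bounded by $\sqrt3$. So $\pi$ is within $2D$ of a Gaussian probability of order $\epsilon$. Either $D\ge c\epsilon$ already, or $\pi\asymp\epsilon$. We assume the latter.

The reference array has sum $S^0=P+hR'$, increments bounded by $\sqrt3$, and $Q=I_d$. Let $c_1=\inf_{k\ge1}\mathbb P(R'_1\ge1)$, which is positive by the central limit theorem. Considering the largest coordinate of $P$, we see that
$$\mathbb P(\max_jS^0_j>u\mid\Omega)\ge c_1. \tag{6.3}$$
We alter the last $k$ increments on $\Omega$ in two ways.

*Stopping.* Delete them on $\Omega$ and normalize:
$$S^1=\frac{P+\mathbf 1_{\Omega^c}hR'}{\sqrt{1-h^2\pi}},\qquad Q=\frac{1-h^2\mathbf 1_\Omega}{1-h^2\pi}\,I_d.$$
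The increments are bounded by $2$, and $\mathbb EQ=I_d$. Also
$$\big\|\,\|Q-I_d\|\,\big\|_{L^p}\le Ch^2\pi^{1/p}\le C\epsilon^{2+1/p}/L.$$
Thus (1.1) holds when $\epsilon$ is a small multiple of $1\wedge(\delta L)^\gamma$.

Put $u'=u/\sqrt{1-h^2\pi}$. By (6.3),
$$\mathbb P(\max_jS^1_j\le u')-\mathbb P(\max_jS^0_j\le u)\ge c_1\pi.$$
The two Gaussian probabilities differ by at most $C\sqrt L\,uh^2\pi\le C\epsilon^2\pi$. Hence $2D\ge(c_1-C\epsilon^2)\pi\ge c\epsilon$.

*Rare jumps.* Put $\lambda=c_1/2$. On $\Omega$, let each of the last $k$ normalized increments independently equal $h/\sqrt\lambda$ times a uniform sign vector with probability $\lambda/k$, and zero otherwise. The conditional covariances are unchanged, so $Q=I_d$. For these increments,
$$\mathbb E\|X_i\|^q\le(\sqrt2h)^q+\pi\frac\lambda k\Big(\frac{nh^2}\lambda\Big)^{q/2}\le1+C(\epsilon/\Psi)^{q+1}.$$
The array lies in class (iii) when $\epsilon$ is a small multiple of $1\wedge\Psi$.

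Given $\Omega$, its maximum exceeds $u$ with probability at most $\lambda$. Off $\Omega$, it agrees with $S^0$. By (6.3), $2D\ge c_1\pi/2\ge c\epsilon$. ∎

## 7. Proof of the main theorem

*Proof of Theorem 2.1.* The lower bound follows from Propositions 6.1 and 6.2, since the larger of $1\wedge x$ and $1\wedge y$ is at least $\{1\wedge(x+y)\}/2$.

For the upper bound we may assume $L\le n$, since otherwise $\Psi\ge1$. Apply Proposition 5.2 with
$$\kappa=\max\{\kappa_1,\ (\delta L)^\gamma/\sqrt L\},$$
where $\kappa_1\ge1/n$ is chosen below. For $p<\infty$ and $\delta>0$, Markov's inequality gives
$$\mathbb P(\|Q-\Sigma\|>\kappa^2)\le(\delta L)^{p(1-2\gamma)}=(\delta L)^\gamma.$$
For $p=\infty$ or $\delta=0$, this probability is zero. It remains to choose $\kappa_1$ so that
$$\kappa_1\sqrt L\le C\ell^{3/2}\Psi,\qquad \mathbb E\Gamma\le C\Psi.$$
Below, $K_3$ is a large constant depending on $B$ or $K$.

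*Classes (i) and (i′).* Take $\kappa_1=K_3L\ell^{3/2}/\sqrt n$. Then $a\sqrt n\ge K_3\ell$ and $\kappa\sqrt n\ge K_3L\ell$. In both classes,
$$\mathbb P(|X_{ij}|>x\mid\mathcal F_{i-1})\le Ce^{-cx},\qquad \mathbb P(\|X_i\|>x)\le Cde^{-cx}.$$
Integrating these tails gives
$$\mathbb E_{i-1}\big[|X_{ij}|^3;|X_{ij}|>a\sqrt n\big]\le Cn^{-2},\qquad \mathbb E\big[\|X_i\|^3;\|X_i\|>\kappa\sqrt n\big]\le Cn^{-2}.$$
Since $\kappa\sqrt n\ge1$, it follows that $\mathbb E\Gamma\le C/n$.

*Class (ii).* Take $\kappa_1=K_3(L\ell)^{1/\alpha}L\sqrt\ell/\sqrt n$. Then $a\sqrt n\ge K_3(L\ell)^{1/\alpha}$. Integrating $\mathbb P(\|X_i\|>x)\le2de^{-(x/K)^\alpha}$ gives
$$\mathbb E\Gamma\le\kappa^{-3}\sum_i\mathbb E\big[\|\xi_i\|^3;\|\xi_i\|>a\big]\le C/n.$$

*Class (iii).* Take $\kappa_1=\Psi/\sqrt L\ge n^{-5/8}$. Since $\min\{x^2,x^3\}\le x^q$ for $x\ge0$,
$$\mathbb E\Gamma\le\kappa^{-q}\sum_i\mathbb E\|\xi_i\|^q\le B^qn^{1-q/2}L^{q/2}\Psi^{-q}=B^q\Psi.$$

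In each case, Proposition 5.2 gives $\rho(S_n,G)\le C\ell^{2s+4}\{\Psi+(\delta L)^\gamma\}$. ∎
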